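# Rigidity and unequal parameters for Hecke modules on twisted involutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marberg classified the Hecke algebra actions on twisted involutions that are given by eight constants and are valid for all Coxeter systems at once, together with their pre-canonical structures. We remove both uniformity assumptions. Fix one finite irreducible Coxeter group of rank at least five, and let every coefficient depend freely on the generator and on the twisted involution, with raising coefficients nonzero. We prove that the parameters of the Hecke algebra must be equal, and that the action is a rescaling of one of Marberg's four. The bound on the rank is sharp. We then determine all compatible pre-canonical structures up to isomorphism. For an arbitrary Coxeter system we also find exactly which unequal parameters admit a Lusztig–Vogan module, and we construct canonical bases for these modules.

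## 1 Introduction

Let $(W,S)$ be a Coxeter system and let $\mathbf I$ be its set of twisted involutions relative to a diagram automorphism $\theta$. Lusztig and Vogan [LV1, L] made the free $\mathbb Z[v,v^{-1}]$-module on $\mathbf I$ into a module for the Hecke algebra with parameter $v^2$, and gave it a bar involution and a canonical basis. A generator $H_s$ sends the basis vector indexed by $w$ to a combination of that vector and one neighbour, indexed by $s\ltimes w$.

Marberg [M] asked which other actions have this shape. In his *generic structures*, the coefficients depend only on whether $s$ commutes with $w$ and whether $sw>w$, and the resulting $4\times2$ matrix must define a module for every Coxeter system. Partly by computer, he found four nontrivial solutions up to rescaling. For the parameter $v$, exactly 16 nontrivial matrices admit a compatible pre-canonical structure in the sense of Webster [W], and these structures are all isomorphic. For the parameter $v^2$ there are 32, giving four structures.

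Here we fix a single Coxeter system, allow unequal parameters $v^{L(s)}$, and let the coefficients be arbitrary functions of $(s,w)$. In place of nontriviality we ask that the coefficient of $s\ltimes w$ be nonzero when $sw>w$. We call such an action a *local structure*. We prove the following.

1. If $W$ is finite and irreducible of rank at least five, then a local structure exists only for equal parameters, and it is a rescaling of one of Marberg's four solutions. The same holds for a large class of infinite simply laced groups, but not in type $D_4$; see Theorem 3.3 and Example 3.4.
2. For these groups and any parameter $v^n$, we list the compatible pre-canonical structures and decide which are isomorphic; see Theorem 3.5. There is one isomorphism class when $n=1$. For $n=2$ and the symmetric group $S_N$ there are exactly $2^{\lfloor N/2\rfloor+1}$, of which four appear in [M].
3. For any Coxeter system, a local structure acting in the usual way when $sw\ne ws$ exists if and only if $L(s)=L(t)$ whenever $\theta$ fixes $s$ and $t$ and the order of $st$ is a finite multiple of $4$. All such parameters have canonical bases indexed by $\mathbf I$; see Theorem-Definition 3.1 and Theorem 3.2.

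The classification in [M] follows, with no computer calculation, and its uniqueness half needs only the group $S_5$; see Corollary 5.6.

Apart from [M], the closest earlier work is that of Alvis [A]. He fixes the Lusztig–Vogan coefficients and equal parameters, and determines the labelled digraphs on which they define a module. We fix the digraph and determine the coefficients. Our reduction to dihedral subgroups and our formula for the bar involution follow Lusztig [L]. Two-term actions on subsets of $W$ were studied by Adin, Brenti and Roichman [ABR], and Lemma 5.2(b) is the familiar Yang–Baxter relation; see [ABR, LLT]. Modules for the special unequal parameters of quasisplit groups are constructed geometrically in [LV2]. We do not address the problem, raised in [M], of interpreting the variant canonical bases geometrically.

## 2 Preliminaries

### 2.1 Twisted involutions

Write $m(s,t)$ for the order of $st$. Fix $\theta\in\operatorname{Aut}(W,S)$ with $\theta^2=1$, and work in $W\rtimes\operatorname{Aut}(W,S)$. Transfer the length function $\ell$ and the Bruhat order from $W$ to $W\theta$. Put
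$$\mathbf I=\{w\in W\theta: w^2=1\},\qquad s\ltimes w=\begin{cases}sws&\text{if }sw\ne ws,\\ sw&\text{if }sw=ws.\end{cases}$$
A *descent* of $w$ is an $s\in S$ with $sw<w$. Recall that the descents of any element generate a finite group.

An *edge* is a pair $(s,w)\in S\times\mathbf I$ with $sw>w$, viewed as an arrow $w\to s\ltimes w$ labelled $s$. It is *commuting* if $sw=ws$. By [H] there is a function $\rho:\mathbf I\to\mathbb N$ with $\rho(\theta)=0$ that increases by one along every edge.

Let $J=\{s,t\}$ with $2\le m=m(s,t)<\infty$. A *$J$-polygon* is a connected component of the graph formed by the edges with labels in $J$.

**Proposition 2.1** (Lusztig [L, §§1.2, 1.4, 2.4–2.10]). *A $J$-polygon consists of two directed paths, each with the same number $h$ of edges, from a bottom vertex $z$ to a top vertex. Labels alternate, starting with $s$ on the first path and with $t$ on the second.*

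*If $zJz\neq J$, then $h=m$. In this case either no edge is commuting, or the commuting edges are the first edge of one path and the last edge of the other.*

*If $zJz=J$, then each vertex has the form $zg$ with $g\in W_J$ and $\ell(zg)=\ell(z)+\ell(g)$, and there are four possibilities:*

| type | $m$ | action of $z$ on $J$ | $h$ | commuting edges |
|---|---|---|---|---|
| $O^+$ | $2k+1$ | trivial | $k+1$ | both first edges |
| $O^-$ | $2k+1$ | swap | $k+1$ | both last edges |
| $E^+$ | $2k$ | trivial | $k+1$ | both first and both last edges |
| $E^-$ | $2k$ | swap | $k$ | none |

We call the polygon *regular* if $zJz\ne J$ and *special* otherwise. The $i$th edge of one path is *opposite* to the $(h+1-i)$th edge of the other. Opposite edges have the same label exactly when $h$ is even.

**Lemma 2.2.** *Consider a special $\{s,t\}$-polygon with bottom $z$.*

(a) *If $m\ge3$ and $z\ne\theta$, then some $r\in S\setminus J$ is a descent of every vertex and commutes with $s$ or $t$.*

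(b) *If $m\ge4$ is even, then $zsz=\theta(s)$ and $ztz=\theta(t)$.*

*Proof.* (a) A descent $r$ of $z$ lies outside $J$, and is a descent of every vertex $zg$ because lengths add. The top vertex has descents $r,s,t$. These therefore generate a finite group, whose Coxeter graph is not a triangle.

(b) Suppose $g\in W\theta$ has no descent in $J$ and $J'=g^{-1}Jg\subseteq S$. We show by induction on $\ell(g)$ that $g^{-1}sg=\theta(s)$ and $g^{-1}tg=\theta(t)$. This is clear if $g=\theta$. Otherwise let $r$ be a descent of $g$, and write $w_K$ for the longest element of a finite $W_K$. Every element of $K=J\cup\{r\}$ is a descent of $w_Jg=gw_{J'}$. So $W_K$ is finite, of type $B_3$ or $I_2(m)\times A_1$, and $w_Kw_J$ centralizes $J$. Apply the inductive hypothesis to $w_Kw_Jg$, the shortest element of $W_Kg$. ∎

### 2.2 Hecke algebras

Let $\mathcal A=\mathbb Z[v,v^{-1}]$ and $\mathbb F=\mathbb Q(v)$, with the involution $\bar v=v^{-1}$. Throughout, $L:S\to\mathbb Z_{>0}$ is a $\theta$-invariant function taking equal values on conjugate generators. Put $v_s=v^{L(s)}$ and $u_s=v_s-v_s^{-1}$.

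The Hecke algebra $\mathcal H$ is generated over $\mathcal A$ by elements $H_s$, subject to the braid relations and $H_s^2=1+u_sH_s$. It has the usual basis $\{H_g\}$ and an antilinear ring involution with $\overline{H_s}=H_s^{-1}=H_s-u_s$. Define
$$\nu_s(b)=1+u_sb-b^2=(v_s-b)(v_s^{-1}+b).$$
We omit subscripts on $u$ and $\nu$ when only one parameter is involved. Two units of $\mathcal A$ with sum $v_s+v_s^{-1}$ must be $v_s$ and $v_s^{-1}$. Hence
$$\text{if } b\in\mathcal A\text{ and }\nu_s(b)\text{ is a unit, then } b\in\{0,u_s\}\text{ and }\nu_s(b)=1.\tag{2.1}$$

We use the following standard facts [GP, §8.3]. If $m=m(s,t)$ is finite, the algebra generated by $H_s,H_t$ is split semisimple over $\mathbb C(v)$, and its simple modules have dimension one or two. On a two-dimensional simple module, $H_s$ has trace $u_s$ and $H_sH_t$ has eigenvalues $e^{\pm2\pi ij/m}$ for some $0<j<m/2$. Let $\chi_+$ and $\chi_-$ be the linear characters $H_r\mapsto v_r$ and $H_r\mapsto -v_r^{-1}$.

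### 2.3 Local structures and canonical bases

**Definition 2.3.** A *local structure* is an $\mathcal H$-module structure on the free $\mathcal A$-module with basis $\{M_w:w\in\mathbf I\}$ such that, for every edge $(s,w)$,
$$H_sM_w=a\,M_{s\ltimes w}+b\,M_w\tag{2.2}$$
for some $a=a(s,w)\ne0$ and $b=b(s,w)$ in $\mathcal A$. It is *normalized* if $b=0$ on all noncommuting edges.

Given (2.2), the quadratic relation is equivalent to
$$H_sM_{s\ltimes w}=a^{-1}\nu_s(b)\,M_w+(u_s-b)\,M_{s\ltimes w}.\tag{2.3}$$
We use three operations. Versions of all three occur in [M], and reversal also occurs in [A].

* *Rescaling* by $d:\mathbf I\to\mathbb F^\times$, where $d(\theta)=1$, passes to the basis $M_w/d(w)$. We require the new coefficients to lie in $\mathcal A$. This fixes $b$ and multiplies $a(s,w)$ by $d(s\ltimes w)/d(w)$.
* *Twisting* composes the action with the automorphism $\Theta:H_s\mapsto u_s-H_s$, which commutes with the bar involution. This replaces $(a,b)$ by $(-a,u_s-b)$.
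* *Reversal* of a finite graph replaces each $H_s$ by the transpose of $u_s-H_s$. The Hecke relations are preserved. The new operators satisfy (2.2) for the reversed arrows, with $(a,b)$ replaced by $(-a,b)$.

Suppose $W$ is finite with longest element $w_0$, and let $\theta_0\in\operatorname{Aut}(W,S)$ be conjugation by $w_0$. Multiplication by the central element $w_0\theta_0$ identifies the reversed graph for $\theta$ with the graph for $\theta\theta_0$. It preserves labels and commuting edges.

A local structure is *pre-canonical* if it has an antilinear involution $\psi$ with $\psi(HM)=\overline H\psi(M)$ and
$$\psi(M_w)=M_w+\sum_{y<w}r_{y,w}M_y,\qquad r_{y,w}\in\mathcal A.$$
Such a $\psi$ is unique, since $M_\theta$ generates the module over $\mathbb F$. The pair $(\psi,\{M_w\})$ is the associated *pre-canonical structure*. Lower Bruhat intervals are finite, so by [D] each set $M_w+\sum_{y<w}v^{-1}\mathbb Z[v^{-1}]M_y$ contains exactly one $\psi$-invariant element. These elements form the *canonical basis*.

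Following [M, §3.1], two pre-canonical structures on $\mathbf I$ are *isomorphic* if there are signs $\sigma$ and $\sigma_w$ such that $r'_{y,w}(v)=\sigma_y\sigma_w\,r_{y,w}(\sigma v)$ for all $y,w$.

## 3 Characterizations

This section states the results. Their proofs occupy Sections 4 and 5.

### 3.1 Normalized structures

A function on $S$ is *admissible* if it is $\theta$-invariant, takes equal values on conjugate generators, and takes equal values on $s,t$ whenever $\theta$ fixes both and $m(s,t)$ is a finite multiple of $4$.

**Theorem-Definition 3.1.** *Suppose $L$ and $\epsilon:S\to\{\pm1\}$ are admissible. There is a local structure $\mathcal M_\epsilon$ with*
$$H_sM_w=\begin{cases}M_{sws}&\text{if }ws\ne sw>w,\\ M_{sws}+u_sM_w&\text{if }ws\ne sw<w,\\ M_{sw}+\epsilon_sM_w&\text{if }ws=sw>w,\\ \epsilon_su_sM_{sw}+(u_s-\epsilon_s)M_w&\text{if }ws=sw<w.\end{cases}$$
*It is pre-canonical, and so has a canonical basis. If $\kappa$ is the character of $W$ with $\kappa(s)=-\epsilon_s$, then*
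$$\psi(M_{g\theta})=\kappa(g)\,\overline{H_g}\,M_{g^{-1}\theta}.\tag{3.1}$$

For constant $\epsilon$ we write $\mathcal M_\pm$. When $L=1$ these are the structures $\Gamma$ and $\Gamma''$ of [M]. When $L=2$, the Lusztig–Vogan module is a rescaling of $\mathcal M_+$. Every $L$ is admissible in types $I_2(4j+2)$ and $\tilde G_2$, and in type $\tilde C_N$ when $\theta\neq1$.

**Theorem 3.2.** (a) *A normalized local structure exists if and only if $L$ is admissible.*

(b) *Let $\theta=1$. Join $s,t\in S$ when $3\le m(s,t)<\infty$, and suppose each component of this graph contains a joined pair with $m(s,t)$ odd. Then every normalized local structure is a rescaling of $\mathcal M_\epsilon$ for a unique admissible $\epsilon$.*

### 3.2 Arbitrary local structures

Our main theorem needs no normalization.

**Theorem 3.3.** *Assume one of the following.*

(R1) *$(W,S)$ is finite and irreducible of rank at least five, and $\theta$ is arbitrary.*

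(R2) *The Coxeter graph is connected, simply laced and triangle-free, it has an induced subgraph of type $A_4$, and $\theta=1$.*

*Then a local structure exists if and only if $L$ is constant. In that case every local structure is a rescaling of exactly one of $\mathcal M_+$, $\mathcal M_-$ and their two twists.*

Condition (R2) covers $A_4$, $\tilde A_N$ for $N\ge4$, $\tilde D_N$ for $N\ge5$, and $\tilde E_6,\tilde E_7,\tilde E_8$.

**Example 3.4.** The conclusion fails in types $A_3$ and $D_4$ with $\theta=1$. In both cases we construct a permutation $\phi$ of $\mathbf I$ that commutes with every $s\ltimes{}$ and exchanges $1$ with the central generator $s_2$. Transporting $\mathcal M_+$ along $\phi$ gives a local structure with $b(s_1,1)=0$. The structures in the theorem have $b(s_1,1)\in\{\pm1,u\pm1\}$.

For $G=S_4$, the map $\phi$ is
$$1234\leftrightarrow1324,\quad2134\leftrightarrow3214,\quad1243\leftrightarrow1432,\quad2143\leftrightarrow4231,\quad3412\leftrightarrow4321.$$

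In $D_4=\langle G,s_4\rangle$, viewed as a group of signed permutations, the 44 involutions are the ten in $G$, their negatives, and 24 with two negative entries. On the last set all polygons with labels in $\{s_1,s_2,s_3\}$ have $h=m$. So $\ltimes$ extends to a simply transitive action of $G$ on that set, in which $4321$ sends $s_4$ to $-s_4$. Extend $\phi$ by $\phi(-w)=-\phi(w)$ for $w\in G\cap\mathbf I$, and by $\phi(g\ltimes s_4)=(gs_2)\ltimes s_4$ for $g\in G$.

This map commutes with negation and with $s_i\ltimes{}$ for $i\le3$. The operator $s_4\ltimes{}$ commutes with negation, $s_1\ltimes{}$ and $s_3\ltimes{}$. It therefore suffices to check $\phi(s_4\ltimes w)=s_4\ltimes\phi(w)$ for $w=1$, $w=s_2$, and $w=s_2\ltimes s_is_j$ with $i<j$ in $\{1,3,4\}$.

* The first two cases follow from $s_2\ltimes s_4=s_4\ltimes s_2$.
* If $j=4$, then $\phi(w)=s_i\ltimes w=s_4\ltimes w$.
* In the remaining case $w=3412$ and $s_4\ltimes w=-4321$, and $\phi$ agrees with $s_1\ltimes{}$ on both.

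### 3.3 Pre-canonical structures

Let $L$ be the constant $n$, so that $u=v^n-v^{-n}$. Let $\mathscr D_n$ be the set of functions $d$ from $\mathbf I$ to the monic polynomials in $\mathbb Z[v+v^{-1}]$ such that

* $d(\theta)=1$ and $d$ is invariant under conjugation by $W$;
* for each commuting edge $(s,w)$, the quotient $d(sw)/d(w)$ lies in $\mathcal A$ and divides $u$.

Write $\mathcal M_{\epsilon,d}$ for the rescaling of $\mathcal M_\epsilon$ by $d$. Let $d^-\in\mathscr D_n$ be obtained from $d$ by substituting $-v$ for $v$ and adjusting signs.

**Theorem 3.5.** *Assume (R1) or (R2), and $L=n$.*

(a) *The structure $\mathcal M_{\epsilon,d}$ is pre-canonical for each $\epsilon\in\{\pm1\}$ and $d\in\mathscr D_n$.*

(b) *Every pre-canonical structure arising from a local structure is isomorphic to that of some $\mathcal M_{\epsilon,d}$.*

(c) *The pairs $(\epsilon,d)$ and $(\epsilon',d')$ give isomorphic pre-canonical structures if and only if $(\epsilon',d')$ equals $(\epsilon,d)$ or $((-1)^n\epsilon,d^-)$.*

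The monic bar-invariant divisors of $v^n-v^{-n}$ are the products of distinct symmetrized cyclotomic polynomials $v^{-\deg\Phi_j/2}\Phi_j(v)$ with $j\mid2n$ and $j\ge3$. For $n=1$ the only one is $1$. For $n=2$ they are $1$ and $v+v^{-1}$. In $S_N$, the class of an involution is determined by its number of 2-cycles, and a commuting edge adds one 2-cycle. This gives the following.

**Corollary 3.6.** *Under (R1) or (R2), there is exactly one isomorphism class of such pre-canonical structures when $n=1$. If $n=2$, $\theta=1$ and $W=S_N$ with $N\ge5$, there are exactly $2^{\lfloor N/2\rfloor+1}$.*

## 4 Existence proofs

### 4.1 The braid relation on a polygon

Formulas (2.2) and (2.3) define a module exactly when the braid relation holds on the span of each polygon. Fix an $\{s,t\}$-polygon with bottom $z$, and give each edge arbitrary coefficients $a\in\mathbb F^\times$ and $b\in\mathbb F$. The $\mathbb F$-span $V$ of its vertices is then a module for
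$$\mathcal B=\mathbb F\langle x,y\rangle/(x^2-u_sx-1,\ y^2-u_ty-1),$$
where $x$ and $y$ act as $H_s$ and $H_t$. It is generated by $M_z$.

Let $X_j=\cdots yx$ and $Y_j=\cdots xy$ be the alternating words with $j$ letters, and put $D_j=X_j-Y_j$. The alternating words form a basis of $\mathcal B$, and the braid relation says $D_mV=0$.

Let $b_1,\dots,b_h$ and $b_1',\dots,b_h'$ be the values of $b$ along the two paths, and abbreviate
$$p=b_1,\qquad p'=b_1',\qquad c=b_h,\qquad c'=b'_h.$$
Let $\lambda$ be the product of the $a$'s on the first path divided by their product on the second. Then $M_z$ is killed by $Z=P-\lambda P'$, where
$$P=\cdots(y-b_2)(x-b_1),\qquad P'=\cdots(x-b_2')(y-b_1')\qquad(h\text{ factors each}).$$

**Lemma 4.1.** (a) *The braid relation holds on $V$ if $D_m\in\mathcal BZ$.*

(b) *If $h=m$, it holds if and only if $Z=D_m$. This forces $\lambda=1$.*

(c) *Suppose it holds. Then $\chi(Z)=0$ for every one-dimensional constituent $\chi$ of $V$. If $\operatorname{tr}_V(xy)\in u_su_t+\mathbb Q$, then $\chi_+$ and $\chi_-$ are constituents.*

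*Proof.* (a) The quadratic relations give $D_mx=-x^{-1}D_m$ for even $m$, and $D_mx=-y^{-1}D_m$ for odd $m$ (when $u_s=u_t$). The same holds with $x$ and $y$ exchanged. So the kernel of $D_m$ on $V$ is a submodule, and under the hypothesis it contains $M_z$.

(b) The words of length at most $m$ span a space of dimension $2m+1$. Applying them to $M_z$ maps this space onto the $2m$-dimensional space $V$, so the kernel is $\mathbb FZ$. Now compare coefficients of $X_m$ and $Y_m$.

(c) By semisimplicity $\chi$ is a quotient of $V$, and the generator $M_z$ has nonzero image in it. For the last claim, only $\chi_+$ and $\chi_-$ can contribute the monomials $v_sv_t$ and $(v_sv_t)^{-1}$, respectively, to the trace. ∎

Call the polygon *flat* if $b=0$ on its noncommuting edges, $\lambda=1$, and the following hold.

* If it is regular, its commuting edges have the same value of $b$.
* In type $O^\pm$, its commuting edges have the same value of $b$, which is $1$ or $-1$.
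* In type $E^+$, we have $c=p'$ and $c'=p$. Moreover $(pp')^{k-1}=1$ if $k>1$, and $L(s)=L(t)$ if $k$ is even.

In types $O^\pm$ and $E^-$ the equality $L(s)=L(t)$ is automatic, because $t$ is conjugate to $s$ or to $\theta(s)$.

**Proposition 4.2.** *The braid relation holds on a flat polygon.*

*Proof.* Expanding $P-P'$ gives $Z=D_m$ for a regular polygon, and
$$Z=D_{k+1}\pm D_k\ \ (\text{types }O^\pm),\qquad Z=D_{k+1}-pp'D_{k-1}\ \ (\text{type }E^+),\qquad Z=D_k\ \ (\text{type }E^-).$$
We show that $D_m\in\mathcal BZ$. Define Chebyshev polynomials $[j]\in\mathbb Z[T]$ by $[0]=0$, $[1]=1$ and $[j+1]=T[j]-[j-1]$. They satisfy
$$[2j+1]=([j+1]+[j])([j+1]-[j]),\qquad[2j]=[j]\,([j+1]-[j-1]).\tag{4.1}$$

If $u_s=u_t=u$, then $(x+y-u)D_j=D_{j+1}+D_{j-1}$ for $j\ge1$. So $D_j=[j]D_1$ with $T=x+y-u$. By (4.1), this settles every special case except type $E^+$ with $k$ odd.

In that case write $k=2j+1$. If $j=0$ then $Z=D_m$, so assume $j>0$, whence $pp'=\pm1$. For any parameters the element
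$$\tau=xy+yx-u_tx-u_sy+u_su_t$$
equals both $xy+(xy)^{-1}$ and $yx+(yx)^{-1}$. Therefore $D_{2i}=[i]D_2$ with $T=\tau$. Now $Z=([j+1]\mp[j])D_2$ and $D_m=[2j+1]D_2$, so (4.1) applies again. ∎

### 4.2 The modules and their bar involutions

*Proof of Theorem-Definition 3.1.* The stated formulas are (2.2) and (2.3) with $a=1$. Opposite edges of a regular polygon have conjugate labels, and so do all edges when $m$ is odd. In type $E^+$ with $k$ odd, opposite edges have equal labels. In type $E^+$ with $k$ even, Lemma 2.2(b) shows that $\theta$ fixes $s$ and $t$, so $L(s)=L(t)$ and $\epsilon_s=\epsilon_t$. Thus every polygon is flat, and $\mathcal M_\epsilon$ is a module.

The rest adapts [L, §3]. Define an antilinear map $\psi$ by (3.1). Let $(s,w)$ be an edge with $w=g\theta$, and put $s^*=\theta(s)$ and $w^*=\theta w\theta=g^{-1}\theta$. Then $(s^*,w^*)$ is an edge of the same kind. If it is noncommuting, then
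$$\psi(M_{sws})=\kappa(g)H_s^{-1}\overline{H_g}H_{s^*}^{-1}M_{s^*w^*s^*}=H_s^{-1}\psi(M_w).$$
If it is commuting, then $H_sH_g=H_gH_{s^*}$ and
$$\psi(M_{sw})=-\epsilon_s\kappa(g)\overline{H_g}H_{s^*}^{-1}(H_{s^*}-\epsilon_s)M_{w^*}=(H_s^{-1}-\epsilon_s)\psi(M_w).$$

In both cases $\psi(H_sM)=\overline{H_s}\psi(M)$ for $M=M_w$. The quadratic relation gives the same identity for $M=H_sM_w$. For fixed $s$ these vectors span the module, so $\psi(HM)=\overline H\psi(M)$ always. Since $\psi$ fixes the generator $M_\theta$, we get $\psi^2=1$.

Finally, we have shown that $\psi(M_{s\ltimes w})=(H_s-u_s-b(s,w))\psi(M_w)$. If $y<w$, then $y$ and $s\ltimes y$ are both less than $s\ltimes w$, by the lifting property of the Bruhat order. Unitriangularity follows by induction on $\rho$. ∎

**Lemma 4.3.** *Let $d:\mathbf I\to\mathbb F^\times$ satisfy $d(\theta)=1$. It defines a rescaling of $\mathcal M_\epsilon$ if and only if $d(s\ltimes w)/d(w)$ is a unit of $\mathcal A$ on noncommuting edges and a divisor of $u_s$ in $\mathcal A$ on commuting edges. This rescaling is pre-canonical if and only if $\bar d=d$.*

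*Proof.* The first claim follows from (2.2) and (2.3). A compatible bar involution must agree with $\psi$ over $\mathbb F$. Its diagonal coefficients in the new basis are $d(w)/\overline{d(w)}$, so $\bar d=d$ is necessary.

Conversely, assume $\bar d=d$. Since $w^*=g^{-1}wg$ is $W$-conjugate to $w=g\theta$, the ratio $d(w^*)/d(w)$ is a unit. So (3.1) shows that $\psi$ preserves the $\mathcal A$-span of the new basis. ∎

## 5 Uniqueness proofs

We keep the notation of Section 4.1. For calculations on a polygon we use the basis
$$\mu_0=M_z,\qquad\mu_i=\cdots(y-b_2)(x-b_1)\mu_0\ \ (0<i<h),\qquad\mu_i'=\cdots(x-b_2')(y-b_1')\mu_0\ \ (0<i\le h),$$
where each product has $i$ factors. In this basis $a=1$ on every edge except the last edge of the first path, where $a=\lambda$. A matrix coefficient of a word in $x,y$ is a sum over walks which, at each letter, either stay put or cross the edge with that label.

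### 5.1 Normalized structures

**Proposition 5.1.** *If $b=0$ on the noncommuting edges of a polygon and the braid relation holds, then the polygon is flat.*

*Proof.* If $h=m$, expand the identity $Z=D_m$ of Lemma 4.1(b). This covers regular polygons and type $E^+$ with $k=1$.

For the other cases we use two observations. A walk that has just moved up cannot stop or turn until it meets a commuting edge or the top. Also, if $h\ge2$, then $\operatorname{tr}(xy)$ is the sum over all vertices of the product of the diagonal entries of $x$ and $y$.

*Types $O^\pm$.* By reversal we may assume type $O^+$. The coefficients of $\mu_0$ and $\mu_1$ in $X_m\mu_0=Y_m\mu_0$ give
$$(pp')^kp=(pp')^kp',\qquad(pp')^k=\lambda^{-1}.$$
Here $\lambda^{-1}$ comes from the walk up the second path and down the first. By symmetry $(pp')^k=\lambda$ also. Hence $p=p'=\pm1$ and $\lambda=1$.

*Type $E^-$.* If $k=1$, the coefficient of $\mu_1'$ in $yx\mu_0=xy\mu_0$ gives $\lambda u=u$. If $k>1$, then $\operatorname{tr}(xy)=u^2$, and Lemma 4.1(c) gives $0=\chi_+(Z)=v_s^k(1-\lambda)$.

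*Type $E^+$ with $k\ge2$.* Put $\pi=pp'$. Two walks contribute to the coefficient of $\mu_1$ in $X_m\mu_0=Y_m\mu_0$. One climbs to $\mu_k$, stays once and descends. The other stays at $\mu_0$ until its last step. This gives the first of the following equations, and symmetry and reversal give the others:
$$c=\pi^{k-1}p',\qquad c'=\pi^{k-1}p,\qquad p=(cc')^{k-1}c',\qquad p'=(cc')^{k-1}c.$$
If $\pi=0$, then $p,p',c,c'$ all vanish. In that case $\mu_2'$ occurs in $X_m\mu_0$ but not in $Y_m\mu_0$, which is impossible. So $\pi=\pi^{(2k-1)^2}$ is nonzero, and hence $cc'=\pi=\pm1$. Now
$$\operatorname{tr}(xy)=pp'+cc'+u_su_t=u_su_t\pm2,$$
so $\chi_+$ and $\chi_-$ are constituents of $V$.

Suppose $k$ is odd. Then $c=p'$ and $c'=p$, and for any linear character $\chi$,
$$\chi(Z)=(1-\lambda)\,\chi(xy)^{(k-1)/2}(\chi(x)-p)(\chi(y)-p').$$
If $\lambda\ne1$, then $\chi_\pm(Z)=0$ forces $\nu_s(p)=\nu_t(p')=0$. The top vertex then spans a submodule on which $x=u_s-p\ne p$ and $y=u_t-p'\ne p'$. This contradicts Lemma 4.1(c), so $\lambda=1$.

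Suppose $k$ is even. Then $c=1/p$ and $c'=1/p'$, and the equations $\chi_\pm(Z)=0$ read
$$\pm(v_s+v_s^{-1})-(p+p^{-1})=\lambda\left(\pm(v_t+v_t^{-1})-\pi(p+p^{-1})\right).$$
Since $p+p^{-1}\ne0$ in $\mathbb Q(v)$, their sum gives $\lambda=\pi$. Their difference then gives $\lambda=\pi=1$ and $v_s=v_t$. In particular $c=p'$ and $c'=p$. ∎

It follows that *two normalized local structures with the same function $b$ are rescalings of each other.* Indeed, we can define $d(\theta)=1$ and $d(s\ltimes w)=a(s,w)d(w)$ by induction on $\rho$. This is consistent, because a vertex with two descents is the top of a polygon, and $\lambda=1$ there. So each of the two structures has a basis over $\mathbb F$ in which $a=1$.

*Proof of Theorem 3.2.* (a) Sufficiency is Theorem-Definition 3.1. For necessity, apply Proposition 5.1 to the polygons with bottom $\theta$.

(b) Put $\epsilon_s=b(s,1)$. Flatness of the polygons with bottom $1$ gives $\epsilon_s=\epsilon_t=\pm1$ when $m\geq3$ is odd. It gives $\epsilon_s\epsilon_t=\pm1$ when $m\ge4$ is even, with the plus sign if $4\mid m$. By the hypothesis on the graph, $\epsilon$ is an admissible sign function.

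It remains to show that $b(s,w)=\epsilon_s$ on each commuting edge. We use induction on $\rho(w)$. If $w\ne1$, let $t$ be a descent of $w$. Then $s$ and $t$ are both descents of $ws$, so $(s,w)$ is a last edge of an $\{s,t\}$-polygon.

If this polygon is regular or of type $E^+$, the opposite edge is commuting, starts at a lower rank and has the same $b$. Its label is $s$ unless $m$ is odd or divisible by $4$, and in those cases $\epsilon_s=\epsilon_t$.

Otherwise the type is $O^-$, so the bottom is not $1$. Choose $r$ as in Lemma 2.2(a). The previous paragraph, with $r$ in place of $t$, applies to a last edge whose label commutes with $r$. This suffices, since the two last edges have the same $b$ and $\epsilon_s=\epsilon_t$. ∎

### 5.2 Small polygons with arbitrary coefficients

We now consider any local structure, not necessarily normalized.

**Lemma 5.2.** *Consider a polygon with $h=m$.*

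(a) *If $m=2$, then opposite edges have the same $b$.*

(b) *If $m=3$, then opposite edges have the same $b$, and $pp'=b_2(p+p'-u)$.*

(c) *If $m=4$ and $p=0$, then $c=p'$, $c'=0$, $b_3'=b_2$, and*
$$b_2u_s=b_3(p'+b_2-u_t)=b_2'(p'+b_2-u_t).$$

*Proof.* Compare coefficients in $P-P'=D_m$. Part (a) is immediate. For (b),
$$P=xyx-p\,xy-c\,yx+pc\,y+b_2(p+c-u)x-b_2(1+pc),$$
and there is a symmetric formula for $P'$. So $c=p'$ and $c'=p$. Moreover $pp'=b_2(p+p'-u)=b_2'(p+p'-u)$ and $(b_2-b_2')(1+pp')=0$. If $b_2\ne b_2'$, these would give both $pp'=0$ and $pp'=-1$.

For (c), the words of length three give $c=p'$ and $c'=0$. What remains is
$$b_2(y-p')x^2+b_3(y-p')(y-b_2)x=b_3'x^2(y-p')+b_2'x(y-b_3')(y-p').$$
Take the coefficients of $y$, $yx$ and $xy$. ∎

A special polygon with $m=3$ has $h=2$, with values $(p,c)$ and $(p',c')$ along its paths.

**Lemma 5.3.** *On a special polygon with $m=3$,*
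$$p^2p'+c\,\nu(p)=pp'^2+c'\nu(p'),\tag{5.1}$$
$$\lambda\nu(c')=pp'+c'(u-p-p'),\tag{5.2}$$
$$\lambda^{-1}\nu(p)=cc'+p(u-c-c'),\tag{5.3}$$
$$p+c-u=\lambda(p'+c'-u),\tag{5.4}$$
$$\lambda\nu(c')=1+pc-c'(p+c-u).\tag{5.5}$$

*Proof.* The coefficients of $\mu_0$ and $\mu_1'$ in $xyx\mu_0=yxy\mu_0$ give (5.1) and (5.2). Exchanging the paths and reversing turns (5.2) into (5.3).

Since $\operatorname{tr}(x)=2u$, the characters $\chi_+$ and $\chi_-$ have equal multiplicity in $V$. If this multiplicity were zero, then $\tau=xy+(xy)^{-1}$ would act as $-1$. But the coefficient of $\mu_0$ in $\tau\mu_0$ is $pp'+(p-u)(p'-u)$, which is an even integer at $v=1$. Hence $\chi_\pm(Z)=0$. This says that
$$(\xi-p)(\xi-c)\equiv\lambda(\xi-p')(\xi-c')\pmod{\xi^2-u\xi-1}.$$
We obtain (5.4) and $1+pc=\lambda(1+p'c')$. Subtracting $c'$ times (5.4) from the latter gives (5.5). ∎

**Lemma 5.4.** *Let $W=S_4$ and $\theta=1$. Let $p,c,p',c'$ be the values on the $\{s_1,s_2\}$-polygon with bottom $1$, whose first path starts with $s_1$. Define $\tilde p,\tilde c,\tilde p'=p',\tilde c'$ in the same way with $s_3$ in place of $s_1$. Then*
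$$\tilde p=p,\qquad\tilde c'=c',\qquad pc=c'(p+c-u),\qquad p\tilde c=c'(p+\tilde c-u).$$
*The edges labelled $s_1,s_2,s_3$ that end at $4321$ have the values $\tilde c,p,c$, respectively.*

*Proof.* The $\{s_2,s_3\}$-polygon with bottom $2134$ has paths
$$2134\xrightarrow{s_2}3214\xrightarrow{s_3}4231\xrightarrow{s_2}4321,\qquad2134\xrightarrow{s_3}2143\xrightarrow{s_2}3412\xrightarrow{s_3}4321.\tag{5.6}$$
By Lemma 5.2(a), $b(s_3,2134)=\tilde p$ and $b(s_3,3214)=b(s_3,1324)=\tilde c'$. Lemma 5.2(b) now gives
$$b(s_2,4231)=\tilde p,\qquad b(s_2,2143)=\tilde c',\qquad b(s_3,3412)=c,\qquad\tilde pc=\tilde c'(\tilde p+c-u).$$
Exchange $s_1$ and $s_3$, and compare the two sets of equations. ∎

### 5.3 Proof of the rigidity theorem

*Proof of Theorem 3.3.* The four structures exist when $L$ is constant, and they have different functions $b$. So consider an arbitrary local structure. Reversal reduces the twisted types $A_N$, $D_5$ and $E_6$ to $\theta=1$. We may therefore assume that $\theta=1$, or that the type is $D_N$ with $N\ge6$.

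Given a sign $\epsilon$, call an edge *good* if it is commuting with $b=\epsilon$, or noncommuting with $b=0$. We show that $L$ is constant and that, after twisting if necessary, all edges are good for one sign $\epsilon$. The theorem then follows from the remark after Proposition 5.1.

*Step 1: the simply laced part.* Let $S'$ be the set of generators fixed by $\theta$, omitting the sign change $s_0$ in type $B_N$. Its graph satisfies the conditions in (R2).

Choose an induced $A_4$ in $S'$, and consider the polygon with bottom $\theta$ for its two middle generators. Lemma 5.4, applied to the two subgraphs of type $A_3$, gives
$$pc=c'(p+c-u),\qquad p'c'=c(p'+c'-u).$$
By (5.5) and its symmetric version, $\lambda\nu(c')=1=\lambda^{-1}\nu(c)$. So $\nu(c')$ is a unit of $\mathcal A$. By (2.1), $\lambda=1$ and $c'\in\{0,u\}$. After twisting we may assume $c'=0$. Then (5.2) gives $pp'=1$, the first displayed equation gives $c=0$, and (5.4) gives $p=p'$. Thus the four edges are good for the sign $\epsilon=p$.

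By Lemma 5.4, this property passes between any two adjacent pairs in $S'$ whose union has type $A_3$. The graph is connected and triangle-free. So every polygon with bottom $\theta$, labels in $S'$ and $m=3$ has only good edges.

*Step 2: twisted type $D_N$.* Let $s\ne\theta(s)$ be the two exchanged generators, and let $r$ be their common neighbour. Restrict to $\langle s,r,\theta(s)\rangle\theta$ and reverse. This gives a local structure for $S_4$ with trivial automorphism. In the notation of Lemma 5.4, we have $p=b(r,\theta)=\epsilon$, while $b(s,\theta)$ and $b(\theta(s),\theta)$ are $c$ and $\tilde c$ in some order.

Lemma 5.4 and (5.5) give $\lambda^{-1}=\nu(c')$. So (5.3) becomes $\nu(c')\nu(p)=u(p+c')-2pc'$, that is,
$$c'\bigl(\epsilon u(u-c')-u+2\epsilon\bigr)=0.$$
The second factor is $\pm2$ at $v=1$. Hence $c'=0$, and then $c=\tilde c=0$. So all edges starting at $\theta$ are good.

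*Step 3: type $B_N$.* Number the generators $s_0,\dots,s_{N-1}$ as usual, with $m(s_0,s_1)=4$. Write $u,\nu$ for $u_{s_1},\nu_{s_1}$, and $u_0,\nu_0$ for $u_{s_0},\nu_{s_0}$. Put
$$\beta=b(s_0,1),\qquad\eta=b(s_0,s_1),\qquad f=b(s_1,s_0),\qquad f'=b(s_1,s_0s_2).$$
We use Step 1 and Lemma 5.2(a) to identify values on three regular polygons.

* The $\{s_1,s_2\}$-polygon with bottom $s_0$ has first values $f,\epsilon$ and middle value $f'$. So $\epsilon f=f'(f+\epsilon-u)$.
* The $\{s_1,s_2\}$-polygon with bottom $s_0s_3$ has first values $f,0$. Its middle value is $f'$, since $s_2\ltimes s_0s_3=s_3\ltimes s_0s_2$. So $f'(f-u)=0$.
* The $\{s_1,s_0\}$-polygon with bottom $s_2$ has paths beginning with the values $0,\eta$ and $\beta,f'$. So $\eta u=f'(\beta+\eta-u_0)$.

Hence either $f=f'=\eta=0$, or $f=f'=u$ and $\beta=u_0$.

Suppose the second alternative holds. The $\{s_1,s_0\}$-polygon with bottom $1$ then has values $(\epsilon,\eta,c)$ and $(u_0,u,c')$, where $x=H_{s_1}$ and $y=H_{s_0}$. We have $yx\mu_2'=\mu_0$, so the braid relation gives $yxy\mu_2'=x^{-1}yx\mu_0$. The coefficients of $\mu_2',\mu_3',\mu_2,\mu_0$ yield, in turn,
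$$(u-c)\nu_0(c')=\epsilon,\qquad(u-c)(u_0-c')=\lambda,$$
$$\lambda^{-1}\nu(c)(u_0-\eta)=c-u,\qquad c'=u_0-\epsilon u(u_0-\eta).$$
By (2.1), the first two equations force $c=u-\epsilon$, $c'=0$ and $\lambda=\epsilon u_0$. The third then says $u(u_0-\eta)=-\epsilon u_0$, while the fourth says $u(u_0-\eta)=\epsilon u_0$. This is a contradiction.

So $f=\eta=0$, and Proposition 5.1 applies to this polygon. It shows that $L$ is constant and that all six edges are good. In the other types $L$ is constant because all generators are conjugate.

*Step 4: induction.* We now know that all edges starting at $\theta$ are good, and so are all edges of special polygons with bottom $\theta$ and $m\ge3$. Suppose $(s,w)$ is a bad edge with $\rho(w)$ minimal. Let $t$ be any descent of $w$, and let $\Pi$ be the $\{s,t\}$-polygon through $w$. Then $w$ is neither the top of $\Pi$ nor its bottom $z$. By minimality, both first edges of $\Pi$ are good.

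If $m=2$, then $(s,w)$ is opposite to a first edge of the same kind, so it is good by Lemma 5.2(a).

If $m=3$ and $\Pi$ is regular, then one of $p,p'$ is $0$ and the other is $0$ or $\epsilon$. Lemma 5.2(b) shows that all edges of $\Pi$ are good.

If $m=3$ and $\Pi$ is special, then $z\ne\theta$. Choose $r$ as in Lemma 2.2(a). Both last edges start at rank $\rho(w)$, and one of them has a label commuting with $r$. That edge is good by the case $m=2$. Since $p=p'\in\{0,\epsilon\}$, equation (5.1) gives $c=c'$, so both last edges are good.

Each of these cases is a contradiction. Hence the type is $B_N$, and for every minimal bad edge $(s,w)$ the element $w$ has exactly one descent $t$, with $\{s,t\}=\{s_0,s_1\}$. If $\Pi$ were special, then $z\neq1$, and Lemma 2.2(a) would supply a second descent. So $\Pi$ is regular.

One first edge of $\Pi$ has $b=0$, so Lemma 5.2(c) applies. It shows that the last edges are good, and that all four middle edges are good if either second edge is good. Therefore both second edges are minimal bad edges. We may assume that $s=s_0$ and $w=s_1\ltimes z$.

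View $w$ as a signed permutation. Its only descent is $s_1$, so $j=w(1)>0$ and $w(2)<w(3)<\cdots<w(N)$. The edge $(s_0,w)$ is noncommuting, so $j\ne1$. If $j=2$, then $z=s_1w$ fixes $1$ and $2$, which makes $\Pi$ special. If $j\ge3$, then $w(2)<w(j)=1$, so $w(2)<0$. In that case $z=s_1ws_1$ has $z(1)<0$, so $s_0$ is a descent of the bottom $z$. All cases are impossible, so there is no bad edge. ∎

### 5.4 Isomorphism classes

*Proof of Theorem 3.5.* Part (a) follows from Lemma 4.3.

For (b), twisting does not change $\psi$, and changing signs of basis vectors gives an isomorphic pre-canonical structure. By Theorem 3.3 and Lemma 4.3, we need only consider rescalings of $\mathcal M_\pm$ by bar-invariant functions $d$. The values of $d$ are products of divisors of $u$, so after changing signs they are monic. The only monic bar-invariant unit is $1$, so $d$ is invariant under conjugation. Thus $d\in\mathscr D_n$.

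For (c), substitute $-v$ for $v$ in the matrices of $\mathcal M_{\epsilon,d}$, and multiply each $H_s$ by $(-1)^n$. Up to signs of basis vectors, the result is $\mathcal M_{(-1)^n\epsilon,d^-}$, and its bar involution has coefficients $r_{y,w}(-v)$. It remains to show that the coefficients $r_{y,w}$, each known up to sign, determine $(\epsilon,d)$.

On an edge $(s,w)$ we have $\psi(M_{s\ltimes w})=a^{-1}(H_s-u-b)\psi(M_w)$. Hence
$$r_{w,s\ltimes w}=-u\,d(w)/d(s\ltimes w),$$
and this determines $d$.

Next choose a special polygon with $m=3$, with bottom $z$ and top $\hat z$. One exists by Step 1 above, together with reversal. The terms of $\psi(M_z)-M_z$ lie outside the polygon, and $H_s,H_t$ keep them outside. So $r_{z,\hat z}$ is $d(z)/d(\hat z)$ times the coefficient of $M_z$ in $(y-u-c)(x-u-p)M_z$. That coefficient is $u(u-\epsilon)$ in type $O^+$ and $u(u+\epsilon)$ in type $O^-$. This determines $\epsilon$. ∎

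### 5.5 Application to generic structures

Let $L=n$, and let $\gamma$ be a matrix over $\mathcal A$ with rows $(A,B)$, $(C,D)$, $(E,F)$, $(G,H)$. As in [M], the rows give the coefficients of $M_{s\ltimes w}$ and $M_w$ in $H_sM_w$, in the four cases of Theorem-Definition 3.1 taken in order. Call $\gamma$ *trivial* if every $H_s$ acts by one and the same scalar.

**Lemma 5.5.** *If $\gamma$ is nontrivial and defines a representation on the involutions of $S_4$, then $AC=1$ and $(E,G)\ne(0,0)$.*

*Proof.* The quadratic relation gives $AC=\nu(B)$ and $EG=\nu(F)=\nu(H)$. It also gives $B+D=u$ unless $A=C=0$, and $F+H=u$ unless $E=G=0$.

Apply the braid relation to $M_{2134}$ in (5.6). The coefficients of $M_{3214}$ and $M_{2143}$ give
$$ABD=0,\qquad EB(F+H-B)=0.$$
Transposing all operators gives the same equations with $C,G$ in place of $A,E$.

If $A=C=0$, then $B(u-B)=-1$, so $E=G=0$. The operators are then diagonal and invertible, and the braid relations force $B=D=F=H$. This is the trivial case. Otherwise $BD=0$ and $B+D=u$, so $AC=1$.

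Finally, suppose $E=G=0$. The coefficient of $M_{3214}$ in the $\{s_1,s_2\}$ braid relation applied to $M_{2134}$ gives $HD=BH+D^2$. So $H\in\{0,u\}$, which contradicts $\nu(H)=0$. ∎

**Corollary 5.6.** *Suppose a nontrivial $\gamma$ defines a representation on the involutions of $S_5$. Then it does so for every $(W,S,\theta)$, and this representation is a rescaling of $\mathcal M_+$, $\mathcal M_-$ or one of their twists. Exactly $2^{\delta+2}$ such matrices are pre-canonical, where $\delta$ is the number of positive divisors of $2n$.*

*Proof.* By Lemma 5.5, the representation or its transpose is a local structure for $S_5$. Theorem 3.3 shows that $(B,F)$ is $(0,\pm1)$ or $(u,u\mp1)$. Hence $AC=1$ and $EG=\pm u$.

For any $(W,S,\theta)$, the two paths of a polygon have equally many commuting edges, so $\lambda=1$. After twisting if necessary, all polygons are therefore flat. This proves the first claim.

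By Lemma 4.3, $\gamma$ is pre-canonical exactly when $A=\pm1$ and $E$ is a bar-invariant divisor of $u$. There are four choices for $(B,F)$, two for $A$, and $2^{\delta-1}$ for $E$. ∎

For $n=1$ and $n=2$ these are the 16 and 32 structures of [M]. Theorem 3.5 sorts them into one and four isomorphism classes, respectively.
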